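\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=17cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

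\begin{document}

\title{Derived moduli of logarithmic flat connections\\ without homogeneity or fixed residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the derived moduli stack of all flat logarithmic $G$-connections along a free divisor is the quotient by $G$ of a finite-dimensional derived analytic space, provided that the divisor satisfies a transversality condition at infinity. This covers weighted homogeneous free divisors and all holonomic germs, in particular all plane curves. No residue is fixed and $G$ need not be reductive. For weighted homogeneous hypersurfaces, free or not, we also give explicit algebraic models. The statement is false for general free divisors: in dimension at most four, it holds at every point for a non-abelian reductive $G$ exactly when the divisor is holonomic.
\end{abstract}

\tableofcontents

\section{Introduction}
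Let $X$ be a contractible Stein manifold of dimension $k\geq 1$, such as $\C^k$ or a ball, and let $D\subset X$ be a hypersurface with reduced equation $f$. A holomorphic vector field is \emph{logarithmic} if it preserves the ideal $(f)$. Following Saito \cite{Saito80}, $D$ is called \emph{free} when these vector fields form a locally free sheaf $T_X(-\log D)$. The logarithmic forms $\Omega^\bullet_X(\log D)$ are then the exterior algebra of the dual bundle.

Fix a closed complex subgroup $G\subseteq GL_n(\C)$ with Lie algebra $\g$. Logarithmic $G$-connections are governed by the differential graded Lie algebra (dgla)
\[
L_{D,\g}=\Gamma(X,\Omega^\bullet_X(\log D))\otimes\g .
\]
An element $\omega$ of degree one is \emph{flat} if $F(\omega)=d\omega+\frac12[\omega,\omega]$ vanishes. The group $\GG$ of holomorphic maps $X\to G$ acts by $g*\omega=g\omega g^{-1}-dg\,g^{-1}$. Place the fibre $L^{\geq2}_{D,\g}$ over each $\omega\in L^1_{D,\g}$, with curvature $F(\omega)$ and differential $d_\omega=d+[\omega,-]$. This gives an infinite-dimensional derived manifold $\cM_{D,\g}$, and $[\cM_{D,\g}/\GG]$ is the derived moduli stack of flat logarithmic connections. Up to a shift, its tangent complex at $\omega$ is $(L_{D,\g},d_\omega)$.

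Bischoff \cite[Theorem 3.5]{B23} found a finite-dimensional model for a part of this stack. He assumes that $X=\C^k$, that $D$ is free and weighted homogeneous with positive weights, and that $G$ is connected and reductive. His model describes the substack on which the residue stays in a single adjoint orbit. Both the residue and the model are defined through the Euler vector field. Our aim is to treat the entire stack, to do so without an Euler vector field, and to find out where finite-dimensionality stops. We use the following language, adapted from \cite{BCHR,BLX}.

\begin{definition}
A \emph{derived manifold} is a complex manifold $M$ with a bundle of curved $L_\infty$-algebras $\mathcal{L}$, concentrated in finitely many degrees $\geq2$. Its classical truncation is the zero scheme of the curvature. A derived manifold with a group action defines a \emph{derived stack}.

A morphism of derived stacks is \emph{\'etale} if it induces a quasi-isomorphism of tangent complexes at every classical point. An \'etale morphism is an \emph{equivalence} (respectively an \emph{open immersion}) if it is one on classical truncations, viewed as stacks over complex analytic spaces.

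A derived stack is a \emph{finite-dimensional derived analytic space} if its classical truncation is a Hausdorff complex analytic space and, up to equivalence, it is covered by open immersions from finite-dimensional derived manifolds.
\end{definition}

This notion of equivalence is stronger than the one in \cite{B23}, since it tests families over possibly non-reduced spaces rather than single connections.

We now outline the results. In Section \ref{sec:transverse} we call a free divisor \emph{transverse at infinity} if, outside a compact set, the logarithmic vector fields are transverse to the level sets of an exhaustion function. Weighted homogeneous free divisors have this property. So do holonomic free divisors, both in a small ball and, if they are algebraic, in $\C^k$. The main result is Theorem \ref{main}. It states that for any divisor transverse at infinity
\[
[\cM_{D,\g}/\GG]\simeq[\cR/G],
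\]
where $\cR$ is a finite-dimensional derived analytic space.

The charts of $\cR$ are analytic, and no algebraic model of finite type can describe the whole stack. Indeed, take $k=1$ and $G=SL_2$. The connections whose automorphism group has dimension at least two form a closed substack with infinitely many components, one for each residue $\diag(m/2,-m/2)$ with $m\in\mathbb{Z}_{\geq0}$. In the weighted homogeneous case, however, Theorem \ref{homogeneous} exhausts the stack by open substacks, each described by a single explicit finite-dimensional dgla. That theorem needs neither freeness nor reductivity, and on fixing the residue it recovers a global algebraic model for the stack studied in \cite{B23}.

One might hope that every free divisor has a finite-dimensional moduli stack. In Section \ref{sec:converse} we show that this is false, already for a divisor which is homogeneous with weights $(1,1,0)$. Theorem \ref{converse} gives the exact range in low dimensions. Let $G$ be connected, reductive and non-abelian. For $k\leq4$, the stack of germs is finite-dimensional at every point if and only if $D$ is holonomic, and for $k\leq3$ this equivalence holds point by point. Finally, in Section \ref{sec:curves} we show that the moduli stack of an arbitrary plane curve singularity has virtual dimension $(\tau-\mu)\dim G$, where $\mu$ and $\tau$ are the Milnor and Tjurina numbers.

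\subsection*{Earlier work and remaining questions}
The classical truncation of Bischoff's model was constructed in \cite{B22}, extending Boalch's description for the disc \cite{Boalch}. For holonomic free divisors, also known as Koszul free divisors, Calder\'on-Moreno and Narv\'aez-Macarro \cite{C99,CN05} proved that the de Rham complex of a flat logarithmic connection is perverse. Thus, for holonomic germs, finite-dimensionality of the tangent cohomology was known, and our contribution is the nonlinear statement. They also found a free divisor whose logarithmic de Rham complex is not perverse \cite[\S5]{CN05}.

Our charts are built by Kuranishi's method, in the dgla form of \cite{GM}, from the Dolbeault complex of a holomorphic Lie algebroid \cite{LSX}. Flat algebroid connections on closed manifolds were studied in \cite{Krizka}, and Hodge theory for algebroids with boundary in \cite{vdLD}. We impose no boundary conditions and use a flow instead. The idea that a transverse boundary forces finiteness comes from the theory of $\mathcal D$-modules; see \cite{SS}. In Section \ref{sec:converse} we combine the formal Jordan decomposition with Saito's criterion, a technique of \cite{GS,dV}.

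We do not know whether holonomicity is necessary when $k\geq5$, although we prove that it is necessary in codimension at most three. Without homogeneity we do not construct a global algebraic model. The conjecture of \cite{B23} on coisotropic structures is not addressed here.

\section{Free divisors which are transverse at infinity}\label{sec:transverse}

\begin{definition}
A free divisor $D\subset X$ is \emph{transverse at infinity} if there are a smooth proper function $\rho:X\to[0,\infty)$ and a compact set $K_0$ such that, for every $x\notin K_0$, some logarithmic vector field $V$ satisfies $V(\rho)(x)\neq0$.
\end{definition}

Let $X_m$ be the analytic set of points at which the logarithmic vector fields span a space of dimension at most $m$. The divisor is \emph{holonomic} if $\dim X_m\leq m$ for all $m$. For example, reduced plane curves and free hyperplane arrangements are free and holonomic.

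By Saito's triviality lemma \cite[(3.6)]{Saito80}, near a point of $X_m\setminus X_{m-1}$ the pair $(X,D)$ is a product $\C^m\times(X',D')$, where $D'$ is free and all its logarithmic vector fields vanish at the base point. Hence, if $D$ is holonomic, $X_m\setminus X_{m-1}$ is a manifold whose tangent spaces are spanned by the logarithmic vector fields.

\begin{proposition}\label{examples}
A free divisor $D$ is transverse at infinity in each of the following cases.
\begin{enumerate}
\item $X=\C^k$ and $D$ is weighted homogeneous with positive weights.
\item $X=\C^k$ and $D$ is holonomic and algebraic.
\item $D$ is holonomic near a point $x$, and $X$ is a sufficiently small coordinate ball centred at $x$. Here one can take $K_0=\{x\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case 1 the Euler vector field sends $|z|^2$ to $\sum n_i|z_i|^2$, where the $n_i>0$ are the weights. In the other cases, the points where all logarithmic vector fields annihilate $|z|^2$ are the critical points of $|z|^2$ on the manifolds $X_m\setminus X_{m-1}$. In case 2 these manifolds are algebraic, so there are finitely many critical values. In case 3 the critical points cannot accumulate at the centre. Otherwise the curve selection lemma would give an arc of critical points in one $X_m\setminus X_{m-1}$, tending to the centre, and $|z|^2$ would be constant along it. Take $\rho=|z|^2$ on $\C^k$, and $\rho=(\epsilon^2-|z|^2)^{-1}$ on the ball of radius $\epsilon$.
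\end{proof}

From now until the end of Section \ref{sec:proof}, $D$ is free and transverse at infinity.

\subsection*{The flow}
Fix a point $p\in X\setminus D$ and numbers $c_0<c_1<c_2$ with $K_0\cup\{p\}\subset\{\rho<c_0\}$. Then $K=\{\rho\leq c_2\}$ is a compact manifold with smooth boundary. A partition of unity gives a real vector field
\[
\xi_0=\sum_i\lambda_i(V_i+\overline{V_i})
\]
on $X\setminus K_0$ with $\xi_0(\rho)=1$. Here the $V_i$ are logarithmic and the $\lambda_i$ are smooth real functions. Choose a smooth function $\psi\geq0$ which vanishes on $[0,c_0]$, is positive on $[c_1,\infty)$, and satisfies $\int_{c_1}^\infty dt/\psi(t)<1$. Put $\xi=-\psi(\rho)\xi_0$, extended by zero to $X$. Along its flow $\phi_t$ we have $\dot\rho=-\psi(\rho)$. So $\phi_t$ is defined for all $t\geq0$, and
\begin{equation}\label{flow}
\phi_t(K)\subseteq K,\qquad \phi_1(X)\subseteq\{\rho\leq c_1\}.
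\end{equation}

Let $\cA^\bullet$ be the algebra of smooth sections of $\wedge^\bullet(\Omega^1_X(\log D)\oplus\Lambda^{0,1})$ over $X$. It is a subalgebra of the de Rham complex of $X\setminus D$, stable under $d=\partial+\dbar$ and under $\iota_\xi$. The Lie derivative $L_\xi=[d,\iota_\xi]$ is therefore a first order operator on this bundle, with scalar symbol $\xi$. By solving a linear differential equation in a frame, we see that $\phi_t^*$ acts on $\cA$ through smooth bundle maps covering $\phi_t$.

\section{Finite-dimensional model}\label{sec:model}

\subsection*{The dgla $L_K$}
Put $s=2k+2$, so that the Sobolev spaces $H^s(K)$ and $H^{s-1}(K)$ are algebras of continuous functions. Let $\cA_K$ be the space of sections $\alpha$ over $K$ of the same bundle such that both $\alpha$ and $d\alpha$ are of class $H^s$. With the graph norm it is a Hilbert space, on which $d$ and the product are bounded.

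Set $L_K=\cA_K\otimes\g$, and let $\GG_K$ be the Banach Lie group of $G$-valued elements of $\cA^0_K\otimes\gl_n$. These define a derived stack $[\cM_K/\GG_K]$ in the same way as before. Let $\GG_p\subset\GG$ and $\GG_{K,p}\subset\GG_K$ be the subgroups on which $g(p)=1$. Let $L_{K,p}\subset L_K$ be the sub-dgla whose elements of degree zero vanish at $p$.

A \emph{family} over a complex analytic space $S$ means a holomorphic section over $S\times X$ in the case of $L_{D,\g}$, and a holomorphic map from $S$ in the sense of Douady \cite{Douady} in the case of a Banach manifold. By Krull's intersection theorem, an equation between families can be tested on the Artinian subspaces $\operatorname{Spec}B$ of $S$. A family over $\operatorname{Spec}B$ is a single object for the structure group $G(B)$. Consequently, identities proved for single connections persist in families, as long as the constructions involved are holomorphic.

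\begin{lemma}\label{transport}
For $\omega\in L^1_K$ and $t\geq0$, define $g_t=g_t(\omega)$ by
\[
\dot g_t=-(\phi_t^*\iota_\xi\omega)\,g_t,\qquad g_0=1.
\]
Then $g_t$ lies in $\GG_K$ and depends holomorphically on $\omega$. If $\omega$ is flat, then $g_t*\omega=\phi_t^*\omega$. If $\omega$ is smooth and flat on $X$, then $g_t$ is smooth on $X$ and the identity holds there.
\end{lemma}
\begin{proof}
Write $\omega_t=\phi_t^*\omega$ and $u_t=\iota_\xi\omega_t$. The equation is a linear differential equation in the Banach algebra $H^s(K)\otimes\gl_n$. Its solution is $G$-valued and holomorphic in $\omega$. In $H^{s-1}$ we have
\[
\dot\omega_t=du_t+\iota_\xi F(\omega_t)-u_t\omega_t+\omega_tu_t .
\]
Hence $\gamma_t=dg_t-g_t\omega+\omega_tg_t$ satisfies $\dot\gamma_t=-u_t\gamma_t+(\iota_\xi F(\omega_t))g_t$, and so
\[
\gamma_t=g_t\int_0^tg_\sigma^{-1}\,\phi_\sigma^*(\iota_\xi F(\omega))\,g_\sigma\,d\sigma .
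\]
The right side is of class $H^s$ and holomorphic in $\omega$, so the same is true of $dg_t$. If $\omega$ is flat then $\gamma_t=0$, which is the stated identity. The computation is the same for smooth forms on $X$.
\end{proof}

\subsection*{The homotopy}
\begin{proposition}\label{fredholm}
Let $\nabla=d+\omega$ be a holomorphic flat logarithmic connection on the trivial bundle over $X$ with fibre $\mathbb V$. Then the restriction map
\[
\big(\Gamma(X,\Omega_X^\bullet(\log D))\otimes\mathbb V,\nabla\big)\to(\cA_K\otimes\mathbb V,\nabla)
\]
is a quasi-isomorphism. The cohomology is finite-dimensional, and $\nabla$ has closed range in $\cA_K\otimes\mathbb V$.
\end{proposition}
\begin{proof}
By the Dolbeault lemma and Cartan's Theorem B, we may replace the left side by $\cA\otimes\mathbb V$. Apply Lemma \ref{transport} to the group $GL(\mathbb V)$ and set $\Phi_t=g_t^{-1}\phi_t^*$. This operator commutes with $\nabla$ and satisfies $\dot\Phi_t=\Phi_t[\nabla,\iota_\xi]$. Therefore
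\[
\Big[\nabla,\int_0^1\Phi_t\iota_\xi\,dt\Big]=\Phi_1-1 .
\]

The complex $(\cA\otimes\mathbb V,\nabla)$ is elliptic. Indeed, its symbol at a real covector $\eta\neq0$ is exterior multiplication by the image of $\eta$, and this image has non-zero $(0,1)$-component. Choose metrics, let $\Pi$ be a properly supported parametrix of $\nabla\nabla^*+\nabla^*\nabla$, and put $T=\nabla^*\Pi$. Since $\Pi$ commutes with $\nabla$ modulo smoothing operators, $[\nabla,T]=1-\Sigma_0$ with $\Sigma_0$ smoothing.

Choose a cutoff function $\chi$ supported in the interior of $K$ and equal to $1$ near $\{\rho\leq c_1\}$. By \eqref{flow} we have $\Phi_1\chi=\Phi_1$. Define
\[
h_0=\Phi_1T\chi-\int_0^1\Phi_t\iota_\xi\,dt,\qquad \Sigma=\Phi_1\circ\big(\Sigma_0\chi+T\circ(d\chi\wedge)\big).
\]
The two commutator identities give
\begin{equation}\label{homotopy}
[\nabla,h_0]=1-\Sigma .
\end{equation}
The operator $T$ is pseudolocal, and the support of $d\chi$ is disjoint from $\{\rho\leq c_1\}$. So $\Sigma$ maps sections of class $H^{s-1}$ on $K$ continuously to smooth sections on all of $X$. By \eqref{flow}, $h_0$ acts on sections over $K$, and it is bounded on $H^s$ and on $H^{s-1}$.

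By density, \eqref{homotopy} holds on $H^s(K)$. It then shows that $h_0$ is bounded for the graph norm. Likewise $\Sigma:\cA_K\otimes\mathbb V\to\cA\otimes\mathbb V$ is a chain map. Reading \eqref{homotopy} on $X$ and on $K$, we see that $\Sigma$ is a homotopy inverse to restriction.

Finally, $\Sigma$ is a compact operator on $\cA_K\otimes\mathbb V$. On the space of cocycles, $1-\Sigma$ therefore has an image of finite codimension, and this image consists of coboundaries. So the cohomology is finite-dimensional. The range of $\nabla$ is closed because it has finite codimension in the cocycles.
\end{proof}

A flat section is determined by its value at $p$, because $X\setminus D$ is connected. Together with the closed range property, this gives an estimate
\begin{equation}\label{estimate}
\|u\|\leq C\big(\|\nabla u\|+|u(p)|\big),\qquad u\in\cA^0_K\otimes\mathbb V .
\end{equation}

\subsection*{The finite-dimensional derived manifolds}
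Let $(P,\delta)$ be a complex of Hilbert spaces in which $\delta$ has closed range. Taking orthogonal complements gives $P=H\oplus\delta C\oplus C$, where $H$ represents the cohomology. Let $\pi$ be the projection to $H$. Let $h$ be the inverse of $\delta:C\to\delta C$, extended by zero on $H\oplus C$. Then $[\delta,h]=1-\pi$.

Given a flat $\omega\in L^1_{D,\g}$, we apply this to $(P,\delta)=(L_{K,p},d_\omega)$. By Proposition \ref{fredholm} and \eqref{estimate}, $H$ is finite-dimensional and lies in degrees $1,\dots,k$. The homotopy transfer theorem (see \cite{Getzler}) provides an $L_\infty$-structure on $H$ and an $L_\infty$-morphism $H\to P$. Their generating series $Q$ and $j$, evaluated on a generic element $v$ of total degree one, are determined by
\begin{equation}\label{transfer}
j(v)=v-\tfrac12h[j(v),j(v)],\qquad Q(v)=\tfrac12\pi[j(v),j(v)].
\end{equation}
The terms of order $m$ are sums over at most $4^m$ planar binary trees, each of norm at most $C^m$. For degree reasons, $Q$ and $j$ are polynomials in the coordinates on $H^{\geq2}$. The coefficients of these polynomials therefore converge on a ball $W$ around $0$ in $H^1$.

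We obtain a finite-dimensional derived manifold $\cW_\omega$ with base $W$, fibre $H^{\geq2}$ and curvature $Q|_W$. We also obtain a morphism $j:\cW_\omega\to\cM_K$, which on the base is $v\mapsto\omega+j(v)$.

Since $\GG=\GG_p\rtimes G$, the moduli stack is the quotient by $G$ of the stack of connections framed at $p$,
\[
\cR=[\cM_{D,\g}/\GG_p].
\]

\begin{theorem}\label{main}
Let $X$ be a contractible Stein manifold, let $D\subset X$ be a free divisor which is transverse at infinity, and let $G\subseteq GL_n(\C)$ be a closed complex subgroup. Then $[\cM_{D,\g}/\GG]\simeq[\cR/G]$, and $\cR$ is a finite-dimensional derived analytic space. More precisely:
\begin{enumerate}
\item Restriction to $K$ gives equivalences $[\cM_{D,\g}/\GG]\to[\cM_K/\GG_K]$ and $\cR\to[\cM_K/\GG_{K,p}]$.
\item For every flat $\omega$, the morphism $j:\cW_\omega\to[\cM_K/\GG_{K,p}]$ is an open immersion once $W$ is small enough. These open immersions form a cover.
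\item The classical truncation of $\cR$ is a Hausdorff complex analytic space, on which $G$ acts holomorphically.
\end{enumerate}
\end{theorem}

Replacing global sections by germs at a point $x$ defines the \emph{stack of germs} at $x$. We call it \emph{finite-dimensional} if it is equivalent to the quotient of a finite-dimensional derived analytic space by $G$.

\begin{corollary}\label{germs}
If a free divisor is holonomic near $x$, then the stack of germs at $x$ is finite-dimensional. It is equivalent to the moduli stack of any sufficiently small coordinate ball centred at $x$.
\end{corollary}
\begin{proof}
Given two small balls, Proposition \ref{examples} lets us use the same closed ball $K$ for both. By part 1 of the theorem, restriction from the larger ball to the smaller is an equivalence. Now pass to the direct limit.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
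We first establish a slice lemma. It is used twice: to compare $\cM_K$ with holomorphic connections, and to identify the charts.

\subsection*{The slice}
Let $(P,\delta)$ be either $(L_{K,p},d_\omega)$, or the Dolbeault dgla appearing in Lemma \ref{integrability} below, in which case $\omega=0$. Keep the notation $H,C,\pi,h$, and put $Y=H^1\oplus C^1$.

\begin{lemma}\label{slice}
The maps
\[
C^0\times Y\to P^1,\quad(u,y)\mapsto e^u*(\omega+y),\qquad\text{and}\qquad\kappa:Y\to Y,\quad y\mapsto y+\tfrac12h[y,y]
\]
are biholomorphic near the origin. If $y\in Y$ and $\omega+y$ is flat, then $\kappa(y)=\pi y$.
\end{lemma}
\begin{proof}
The derivatives at the origin are $(u,y)\mapsto y-\delta u$ and the identity, so the inverse function theorem applies. For $y\in Y$ we have $hy=0$, hence $h\delta y=y-\pi y$. Now apply $h$ to the equation $\delta y+\frac12[y,y]=0$.
\end{proof}

\subsection*{Comparison with holomorphic connections}
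The next lemma is the Koszul--Malgrange theorem with parameters.

\begin{lemma}\label{integrability}
Let $\beta$ be a family over $S$ of $\g$-valued $(0,1)$-forms on $X$, with $\beta$ and $\dbar\beta$ locally of class $H^s$. Assume that $\dbar\beta+\frac12[\beta,\beta]=0$. Then near each point of $S\times X$ there is a family $w$ of $G$-valued functions of class $H^{s+1}$ with $\dbar w=w\beta$.
\end{lemma}
\begin{proof}
Let $P$ be the dgla of $\g$-valued $(0,q)$-forms $\alpha$ on the unit ball with $\alpha,\dbar\alpha\in H^s$. By Kohn's theorem \cite{FK}, a $\dbar$-closed form of positive degree and class $H^s$ on the ball has a primitive of class $H^s$. So $\dbar$ has closed range in $P$, and $H^1=0$.

Pull $\beta$ back by a dilation $z\mapsto\epsilon z$ in local coordinates. The $L^2$-norm of a derivative of order $m$ of its coefficients becomes $\epsilon^{1+m-k}$ times the $L^2$-norm on the $\epsilon$-ball. This tends to $0$ with $\epsilon$: for $m\geq k$ this is clear, and for $m<k$ the derivative is bounded because $s>2k$. The same applies to $\dbar\beta$. Hence we may assume that $\beta$ is small in $P^1$ near the given point of $S$.

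By Lemma \ref{slice}, $\beta=e^u*y$ with $\kappa(y)=\pi y=0$. So $y=0$, and $w=e^{-u}$ solves the equation. As $w$ and $\dbar w$ are of class $H^s$, interior regularity gives $w\in H^{s+1}$ on a smaller ball.
\end{proof}

\begin{proof}[Proof of part 1]
Restriction is \'etale by Proposition \ref{fredholm}. It remains to compare families, and we may work locally on $S$. We will use that a family of $H^s$ functions annihilated by $\dbar$ is holomorphic in all variables, by the Cauchy formula.

\emph{Full faithfulness.} Let $\omega,\omega'$ be flat holomorphic families on $X$, and let $g$ be a family in $\GG_K$ with $g*\omega=\omega'$ on $K$. Consider
\[
\tilde g_t=g_t(\omega')^{-1}\,(\phi_t^*g)\,g_t(\omega).
\]
On $K$ its derivative in $t$ is $g_t(\omega')^{-1}\,\phi_t^*\iota_\xi(dg+\omega'g-g\omega)\,g_t(\omega)=0$. So $\tilde g_1=g$ on $K$. By \eqref{flow}, $\tilde g_1$ is defined on all of $X$, and by Lemma \ref{transport} it satisfies $\tilde g_1*\omega=\omega'$ there. The $(0,1)$-component of this equation says that $\tilde g_1$ is holomorphic. The extension is unique by the identity theorem.

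\emph{Essential surjectivity.} Let $\omega$ be a flat family in $L^1_K$. By Lemma \ref{transport} it is gauge equivalent to $\omega_1=\phi_1^*\omega$, and by \eqref{flow} the family $\omega_1$ is defined and flat on all of $X$. Apply Lemma \ref{integrability} to its $(0,1)$-component. The resulting local solutions $w_i$ have holomorphic quotients $w_iw_{i'}^{-1}$, which define a holomorphic $G$-bundle on $S\times X$.

Shrink $S$ so that it is Stein and contractible, with nilpotent nilradical. By Grauert's Oka principle \cite{Grauert}, a holomorphic principal bundle on a contractible reduced Stein space is trivial. The trivialization extends over nilpotent thickenings by Theorem B. So our bundle is trivial, and we can multiply the $w_i$ by holomorphic $G$-valued functions so that they glue to a family $w$ on $X$.

The restriction of $w$ to $K$ is a family in $\GG_K$. The connection $w*\omega_1$ has no $(0,1)$-component, so the $(1,1)$-component of its flatness equation says that it is holomorphic. This proves the first equivalence.

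Restriction commutes with evaluation at $p$, and both gauge groups contain the constant maps. The framed equivalence follows, using the five lemma for tangent complexes.
\end{proof}

\subsection*{The charts}
\begin{lemma}\label{proper}
Let $\omega,\omega'\in L^1_{D,\g}$ be flat. Suppose that $\omega_\nu\to\omega$ and $\omega'_\nu\to\omega'$ in $L^1_K$, and that $g_\nu*\omega_\nu=\omega'_\nu$ with $g_\nu\in\GG_{K,p}$. Then $g_\nu$ converges in $\GG_{K,p}$ to an element $g$ with $g*\omega=\omega'$. If $\omega=\omega'$, then $g=1$.
\end{lemma}
\begin{proof}
Consider the flat connection $\nabla u=du+\omega'u-u\omega$ on $\gl_n$. We have
\[
\nabla g_\nu=g_\nu(\omega_\nu-\omega)-(\omega'_\nu-\omega')g_\nu,
\]
so $\|\nabla g_\nu\|\leq\epsilon_\nu\|g_\nu\|$ with $\epsilon_\nu\to0$. By \eqref{estimate} the $g_\nu$ are bounded, and hence $\nabla g_\nu\to0$. Applying \eqref{estimate} to differences shows that $(g_\nu)$ is a Cauchy sequence. The same holds for the inverses, and $G$ is closed, so the limit $g$ lies in $\GG_{K,p}$. It satisfies $\nabla g=0$. If $\omega=\omega'$, apply \eqref{estimate} to $g-1$.
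\end{proof}

\begin{proof}[Proof of parts 2 and 3]
Fix a flat $\omega\in L^1_{D,\g}$ and take $P=L_{K,p}$, so that $C^0=P^0$. Let $Y'=\kappa^{-1}(W\times C')$ be a small neighbourhood of $0$ in $Y$, where $C'$ is a ball in $C^1$. By Lemma \ref{slice} and equivariance, the map
\[
\GG_{K,p}\times Y'\to L^1_K,\qquad(g,y)\mapsto g*(\omega+y)
\]
is a local biholomorphism. It is also injective if $Y'$ is small enough. Otherwise there would be $y_\nu,y'_\nu\to0$ and $g_\nu\neq1$ with $g_\nu*(\omega+y_\nu)=\omega+y'_\nu$. Lemma \ref{proper} would give $g_\nu\to1$, contradicting Lemma \ref{slice}. It follows that the flat locus in $\omega+Y'$ represents an open substack of the classical truncation of $[\cM_K/\GG_{K,p}]$.

We identify this locus. For $v\in W$, equation \eqref{transfer} says that $j(v)=\kappa^{-1}(v)$. So by Lemma \ref{slice}, a flat family $\omega+y$ with $y$ in $Y'$ has $y=j(\pi y)$, and then $Q(\pi y)=\pi F(\omega+y)=0$. Conversely, since $j$ is a morphism of derived manifolds, it sends families on which $Q$ vanishes to flat families. Thus $j$ is an open immersion on classical truncations.

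Next let $v\in W$ be a zero of $Q$, and put $y=j(v)$. Differentiating \eqref{transfer} shows that the tangent map and the differential on the tangent complex $H$ are
\[
j_v=(1+h\ad_y)^{-1}|_H,\qquad \ell_v=\pi\ad_yj_v .
\]
The inverse exists when $W$ is small. These are the formulas of the perturbation lemma \cite{Crainic} for the perturbation $\ad_y$ of $d_\omega$. That lemma applies whenever $1+h\ad_y$ is invertible and $d_\omega+\ad_y$ squares to zero, and it shows that
\[
j_v:(H,\ell_v)\to(P,d_{\omega+y})
\]
is a quasi-isomorphism. Hence $j$ is \'etale. By part 1, every flat element of $L^1_K$ is equivalent to a holomorphic one, so the charts form a cover. This proves part 2.

The classical truncation of $\cR$ is now covered by open substacks which are analytic spaces. It is therefore represented by an analytic space, possibly non-Hausdorff, on which $G$ acts holomorphically by the Yoneda lemma. Suppose that the points defined by $\omega$ and $\omega'$ cannot be separated. Then the two charts contain gauge equivalent sequences converging to $\omega$ and to $\omega'$. By Lemma \ref{proper} the two points coincide. This proves part 3.
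\end{proof}

\section{Weighted homogeneous hypersurfaces}\label{sec:homogeneous}
Let $X=\C^k$, let $E=\sum n_iz_i\partial_{z_i}$ with positive integers $n_i$, and suppose that $E(f)=rf$. In this section $D$ need not be free. Logarithmic forms are then the meromorphic forms $\alpha$ for which $f\alpha$ and $f\,d\alpha$ are holomorphic. They form a coherent differential graded algebra, stable under $\iota_E$ \cite[\S1]{Saito80}. Each of them has an expansion in eigenvectors of $L_E$, with integer weights $\geq-r$.

For $N>r$, let $J_N\subset\cO$ be the ideal generated by the monomials of weight at least $N$. Let $I_N$ be the space of global sections of
\[
J_N\,\Omega_X^\bullet(\log D)+dJ_N\wedge\Omega_X^\bullet(\log D).
\]
This is a differential ideal of finite codimension. It is stable under $\iota_E$, and its weights are at least $N-r$. So $L_{D,\g}/(I_N\otimes\g)$ is a finite-dimensional dgla. It defines a derived manifold $\cM_N$ with a gauge action of $G_N=G(\cO/J_N)$. If $G$ is algebraic, then so are all these data.

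The \emph{residue} of $\omega$ is $(\iota_E\omega)(0)\in\g$, and it depends only on the class of $\omega$ modulo $I_N$. For an invariant submanifold $O\subseteq\g$, write $\cM_{D,\g}(O)$ and $\cM_N(O)$ for the restrictions to residues in $O$. Let $O_N\subset\g$ be the set of matrices no two of whose eigenvalues differ by an integer $\geq N-r$. These open sets increase with $N$ and exhaust $\g$.

\begin{theorem}\label{homogeneous}
Let $D\subset\C^k$ be any reduced hypersurface which is weighted homogeneous with positive weights. Let $O$ be $O_N$, or an adjoint orbit contained in $O_N$. Then reduction modulo $I_N$ is an equivalence
\[
[\cM_{D,\g}(O)/\GG]\to[\cM_N(O)/G_N].
\]
\end{theorem}

As in \cite{B23}, the homotopy behind this theorem comes from $\iota_E$. We apply it to an ideal which does not depend on the residue.

\begin{lemma}\label{fuchs}
Let $a,a':\C^k\to\gl_n$ be holomorphic, with $a(0)=a'(0)=A\in O_N$. Then the operator $\Lambda u=L_Eu+a'u-ua$ is bijective on $I_N\otimes\gl_n$ and on its formal completion. Its inverse depends holomorphically on parameters. If $a=a'$ takes values in $\g$, then $\Lambda$ is bijective on $I_N\otimes\g$.
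\end{lemma}
\begin{proof}
In weight $m\geq N-r$, the equation $\Lambda u=v$ reads
\[
(m+\ad_A)u_m=v_m-\sum_{l\geq1}(a'_lu_{m-l}-u_{m-l}a_l).
\]
This determines the $u_m$ recursively, and they are $\g$-valued if $v$ and $a=a'$ are. On a polydisc, measure $a_l,a'_l$ by their suprema and a form $u$ by the supremum of $fu$. We have $\|(m+\ad_A)^{-1}\|\leq C/m$. Choose $m_0\geq 2C\sum_{l\geq1}(\|a_l\|+\|a'_l\|)$. Summing the recursion over $m\geq m_0$ bounds the partial sums of $\sum\|u_m\|$, locally uniformly in parameters. The sum lies in $I_N\otimes\gl_n$ because $I_N$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homogeneous}]
For $\omega$ with residue in $O_N$, put $\Lambda_\omega=[d_\omega,\iota_E]=L_E+\ad_{\iota_E\omega}$. This operator commutes with $\iota_E$ and is invertible on $I_N\otimes\g$. If $\omega$ is flat, it follows that $(I_N\otimes\g,d_\omega)$ is acyclic. This complex is the kernel of the surjective map of tangent complexes, so reduction is \'etale.

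All the constructions below are holomorphic, so they apply to families. We use that, for a $1$-form $\beta$ with $\iota_E\beta=0$,
\begin{equation}\label{linear}
\iota_EF(\omega+\beta)=\iota_EF(\omega)+\Lambda_\omega\beta .
\end{equation}

Suppose that $\omega$ is flat modulo $I_N$. Put $\omega'=\omega-\Lambda_\omega^{-1}\iota_EF(\omega)$, which is congruent to $\omega$. By \eqref{linear}, $\iota_EF(\omega')=0$. The Bianchi identity then gives $\Lambda_{\omega'}F(\omega')=0$, so $\omega'$ is flat. This proves essential surjectivity.

Elements of $G_N$ lift to $\GG$, locally in families. So for full faithfulness it suffices to show that congruent flat connections $\omega,\omega'$ are related by a unique $g\in\GG$ with $g\equiv1$ modulo $J_N$. Put $a=\iota_E\omega$ and $a'=\iota_E\omega'$. Such a $g$ must satisfy $E(g)=ga-a'g$, and by Lemma \ref{fuchs} this equation has a unique matrix solution $g\equiv1$.

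This solution is $G$-valued. Indeed, for a $\g$-valued polynomial $u_m$ of weight $m\geq N$, the action of $e^{u_m}$ changes $a$ by $-(m+\ad_A)u_m$ plus terms of higher weight. So there is a formal solution $\cdots e^{u_{N+1}}e^{u_N}$, which must be the Taylor series of $g$. Hence $g$ takes values in $G$ near the origin, and then everywhere by the differential equation.

Finally, $\beta=\omega'-g*\omega$ lies in $I_N\otimes\g$ and satisfies $\iota_E\beta=0$. By \eqref{linear}, $\Lambda_{g*\omega}\beta=0$, and so $\beta=0$.
\end{proof}

\section{Non-holonomic divisors}\label{sec:converse}
In this section $D$ is a free divisor in a complex manifold $X$ of dimension $k$, and $G$ is connected, reductive and non-abelian.

\begin{theorem}\label{converse}
\begin{enumerate}
\item Suppose that some $X_m$ has an irreducible component of dimension greater than $m$ and codimension at most three. Then at some point there is a germ of flat logarithmic $G$-connection whose tangent complex has infinite-dimensional cohomology.
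\item If $k\leq4$, the stack of germs is finite-dimensional at every point if and only if $D$ is holonomic.
\item If $k\leq3$, the stack of germs at $x$ is finite-dimensional if and only if $D$ is holonomic near $x$.
\end{enumerate}
\end{theorem}

The obstruction is found in the top degree. Divergences are computed in local coordinates.

\begin{lemma}\label{obstruction}
Let $Z$ be a curve germ at $x$ on which all logarithmic vector fields vanish. Suppose that a closed logarithmic $1$-form $\eta$ satisfies $(\dv V+\eta(V))|_Z=0$ for all logarithmic $V$. Then there is a flat germ $\omega$ at $x$ for which $d_\omega$ has infinite-dimensional cohomology in degree $k$.
\end{lemma}
\begin{proof}
Choose a semisimple $A\in\g$ such that $\ad_A$ has the eigenvalue $1$. Put $\eta'=\eta+d\log f$ and $\omega=\eta'\otimes A$. The tangent complex at $\omega$ has $(\Omega^\bullet_X(\log D)_x,d+\eta')$ as a direct summand. The form $\nu=dz_1\wedge\dots\wedge dz_k/f$ generates $\Omega^k_X(\log D)$, and every logarithmic $(k-1)$-form is $\iota_V\nu$ for a logarithmic $V$. Since
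\[
(d+\eta')\iota_V\nu=(\dv V+\eta(V))\,\nu,
\]
the top cohomology of the summand surjects onto $\cO_{Z,x}$.
\end{proof}

\begin{example}
Let $f=xy(x+y)(x+yz)$, a well-known non-holonomic free divisor \cite[Example 6.2]{CN02}. By Saito's criterion, a basis of logarithmic vector fields is
\[
V_1=x\partial_x+y\partial_y,\qquad V_2=(x+yz)\partial_z,\qquad V_3=x^2\partial_x-y^2\partial_y+z(x+y)\partial_z .
\]
All three vanish on the $z$-axis. On that axis their divergences are $2,0,0$, and the functions $V_i(f)/f$ are $4,0,0$. So $\eta=-\frac12d\log f$ satisfies the hypothesis of Lemma \ref{obstruction}. Therefore the $SL_2$-connection
\[
\omega=\tfrac14\diag(1,-1)\,d\log f
\]
has infinite-dimensional $H^3$, both at the origin and, by the same computation, on $\C^3$. This $f$ is homogeneous with weights $(1,1,0)$. Thus the positive weights in \cite[Theorem 3.5]{B23} cannot be replaced by non-negative weights.
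\end{example}

The next lemma produces the form $\eta$ at a single point.

\begin{lemma}\label{trace}
Suppose that every logarithmic vector field vanishes at $y$ and has a linear part of rank at most three there. Let $f_1,\dots,f_l$ be the irreducible factors of $f$ at $y$. Then there are $\lambda_i\in\Q$ such that, for all logarithmic $V$,
\[
(\dv V)(y)=\sum_i\lambda_i\,\frac{V(f_i)}{f_i}(y).
\]
If the ranks are at most two, the $\lambda_i$ can be taken equal.
\end{lemma}
\begin{proof}
Let $(\hat\cO,\mathfrak m)$ be the completed local ring at $y$. The $f_i$ remain irreducible and coprime in $\hat\cO$. By flatness, the completion $\hat T$ of the module of logarithmic vector fields consists of all derivations of $\hat\cO$ which preserve $(f)$. Put $\chi_0(V)=(\dv V)(y)$ and $\chi_i(V)=(V(f_i)/f_i)(y)$. These functionals factor through $\hat T/\mathfrak m\hat T$.

Let $V$ be logarithmic. By the formal Jordan decomposition \cite{Saito71,GS}, there are formal coordinates in which the semisimple part of $V$ is $\sum w_jz_j\partial_{z_j}$. This part preserves each ideal $(f_i)$. So after multiplying $f_i$ by a unit, we may assume that all its monomials have $w$-weight $\chi_i(V)$. We replace $f$ by the product of these $f_i$. For any $\Q$-linear map $q:\C\to\Q$, the vector field
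\[
\theta=\sum q(w_j)z_j\partial_{z_j}
\]
then lies in $\hat T$ and satisfies $\chi_i(\theta)=q(\chi_i(V))$ for $0\leq i\leq l$. Hence the image of $(\chi_0,\dots,\chi_l)$ is a subspace defined over $\Q$. It now suffices to show that $\chi_1(V)=\dots=\chi_l(V)=0$ implies $\chi_0(V)=0$.

Suppose not, and choose $q$ with $\chi_0(\theta)\neq0$. Then $\theta(f_i)=0$ for all $i$. Since $\theta$ has a non-zero linear part, it does not lie in $\mathfrak m\hat T$, so it belongs to a basis of $\hat T$. By Saito's criterion, $f$ is a unit times the determinant of this basis, so $f$ lies in the ideal generated by the coefficients of $\theta$. Thus every monomial of $f$ contains a variable of non-zero $\theta$-weight. As its total weight is zero, it contains variables of both signs.

At most three weights are non-zero, so one of the two signs is carried by a single variable $z_j$. Then $z_j$ divides $f$, and some $f_i$ is a unit times $z_j$. This gives $\chi_i(\theta)=q(w_j)\neq0$, a contradiction.

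Now assume that the ranks are at most two. We must show that $\sum_{i\geq1}\chi_i(V)=0$ implies $\chi_0(V)=0$. If not, we obtain $\theta$ as above with $\theta(f)=0$ and $\chi_0(\theta)\neq0$. Its non-zero weights are proportional to $(a,-b)$ for coprime positive integers $a,b$, and every monomial of $f$ is divisible by $z_1^bz_2^a$. Since $f$ is reduced, $a=b=1$. Hence $\chi_0(\theta)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
For part 1, apply Saito's triviality lemma at a general point of the given component. The tangent complex of a connection on $X'$ is a direct summand of that of its pullback to the product, since restriction to a slice is left inverse to pullback. So we may assume that all logarithmic vector fields vanish on a submanifold of positive dimension and of codimension at most three. Let $Z$ be a smooth curve in this submanifold. Lemma \ref{trace} applies at every $y\in Z$.

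Take a countable basis of coordinate polydiscs $U$, and fix an equation for each irreducible component of each $D\cap U$. The finite rational combinations of the logarithmic derivatives of these equations form a countable set of closed forms. If $U$ is a small enough neighbourhood of $y$, the components of $D\cap U$ through $y$ are irreducible at $y$. So for each $y\in Z$, one form $\eta$ in our set satisfies $(\dv V+\eta(V))(y)=0$ for all $V$.

A single $\eta$ must then work at uncountably many points of $Z$. By the identity theorem it works on a non-empty open subset of $Z$, and Lemma \ref{obstruction} applies.

The `if' directions of parts 2 and 3 are Corollary \ref{germs}. If $k\leq4$, every component of positive dimension has codimension at most three, so part 2 follows from part 1.

For part 3, divisors with $k\leq2$ are always holonomic, so let $k=3$. Then $X_2=D$, and $X_1$ lies in the singular locus of $D$. So $D$ fails to be holonomic at $x$ precisely when $X_0$ contains an irreducible curve $Z$ through $x$. Along $Z$ the linear parts have rank at most two. By Lemma \ref{trace}, at each $y\in Z$ we can take $\eta=\lambda(y)\,d\log f$ with $\lambda(y)\in\Q$. One value of $\lambda$ occurs at uncountably many points, and therefore works on all of $Z$. Now apply Lemma \ref{obstruction} at $x$.
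\end{proof}

\section{Plane curves}\label{sec:curves}
Let $D\subset(\C^2,0)$ be any reduced curve germ, with Milnor number $\mu$ and Tjurina number $\tau$, and let $G$ again be a closed complex subgroup of $GL_n(\C)$. By Corollary \ref{germs}, the stack of germs is $[\cR/G]$. Since $k=2$, each chart of $\cR$ is the derived zero locus of one holomorphic map $Q:W\to H^2$.

\begin{proposition}
The stack of germs has virtual dimension $(\tau-\mu)\dim G$ at every point.
\end{proposition}
\begin{proof}
Let $\mathcal E$ be a vector bundle with a flat logarithmic connection. By \cite[\S\S1, 3]{CN05}, its logarithmic de Rham complex is the solution complex of the holonomic module $\mathcal D_X\otimes_{\mathcal D_X(\log D)}\mathcal E^*$. This module is resolved by the logarithmic Spencer complex. The associated graded of the resolution is $\mathcal E^*$ tensored with the Koszul complex of the symbols of a basis of $T_X(-\log D)$, and these symbols form a regular sequence. Hence the characteristic cycle is the rank of $\mathcal E$ times a cycle which depends only on $D$.

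By Kashiwara's index theorem \cite{Kashiwara}, the characteristic cycle determines the Euler characteristic of the stalk at $0$. This Euler characteristic is therefore $e\cdot\operatorname{rank}\mathcal E$ for a constant $e$. To find $e$, take $\mathcal E=\cO(-D)$. Its complex is the subcomplex $f\,\Omega^\bullet_X(\log D)$ of $\Omega_X^\bullet$, with quotient
\[
\cO_D\xrightarrow{\ d\ }\Omega^1_D/\text{torsion}.
\]
The space $\Omega^1_D/d\cO_D$ has dimension $\mu$, and the torsion has dimension $\tau$ (see \cite{DG}). The torsion meets $d\cO_D$ trivially. So the quotient complex has Euler characteristic $1-(\mu-\tau)$, and $e=\mu-\tau$. (For trivial coefficients, compare \cite[\S6]{Langer}.) The virtual dimension is minus the Euler characteristic for the adjoint bundle.
\end{proof}

By Saito's theorem \cite{Saito71}, $\mu=\tau$ exactly when the curve is weighted homogeneous in suitable coordinates. For example, $x^4+y^5+x^2y^3$ has $\mu=12$ and $\tau=11$, so its moduli stack has virtual dimension $-\dim G$. A shifted tangent bundle $T[-1]\mathcal U$ always has virtual dimension zero. Thus, when $\dim G>0$, the shifted tangent bundles used in \cite{B23} cannot describe the moduli stack of a curve which is not weighted homogeneous.

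\end{document}
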